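\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\St}{\widehat\Phi_{\mathrm{St}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}~~}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{theo}{Theorem}

\title{The exact minimax risk of functional supervised classification\\ with a separation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classification of trajectories in Gaussian white noise, when the two drifts lie in a Sobolev ball of radius $R$ and are at distance at least $\Delta$. Gadat, Gerchinovitz and Marteau found the minimax excess risk up to logarithmic factors and a factor exponential in $\Delta^2$, and left the exact rate open. We give this rate up to absolute constants. We then compute the exact asymptotic constant for every separation $\Delta\in[0,2R]$. The passage from slow to fast rates follows an explicit profile, which is flat below a critical separation and leads to Pinsker's constant for large ones. One blockwise Stein classifier, which uses neither $R$, nor $\Delta$, nor the smoothness, attains the exact constant as soon as $n(4R^2-\Delta^2)\to\infty$. We also show that adaptation cannot extend to $\Delta=2R$.
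\end{abstract}

\section{Introduction}

In binary supervised classification, a learner receives $n$ labelled examples and must guess the label of a new input. A rule is judged by its excess risk, the amount by which its error probability exceeds the best possible one. Minimax rates for the excess risk are known in many nonparametric models, and margin conditions explain when they are fast \cite{MT99,AT07}. In estimation, Pinsker's theorem \cite{P80} goes further and gives the minimax risk with its exact constant. We prove a theorem of this kind for a classification problem whose inputs are functions.

\para{The functional model.} We work in the model of Gadat, Gerchinovitz and Marteau \cite{GGM}, a special case of the diffusion model of Cadre \cite{Cadre}. The label $Y$ is uniform on $\{0,1\}$, and the input solves
\begin{equation}\label{eq:model}
dX(t)=\bigl(Yf(t)+(1-Y)g(t)\bigr)\,dt+dW(t),\qquad t\in[0,1],
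\end{equation}
where $W$ is a Brownian motion independent of $Y$. The drifts $f,g\in\mathbb{L}^2([0,1])$ are unknown. The sample consists of $n$ independent copies $(X^{(i)},Y^{(i)})$ of $(X,Y)$.

\para{Some notation.} Fix an orthonormal basis $(\varphi_j)_{j\ge1}$. For $s,R>0$, write $u_j=\langle\varphi_j,u\rangle$, $\|u\|_s^2=\sum_j j^{2s}u_j^2$ and $\cH_s(R)=\{u:\|u\|_s\le R\}$. The parameter set is
\[
\Theta=\Theta_s(R,\Delta)=\bigl\{(f,g)\in\cH_s(R)^2:\ \|f-g\|\ge\Delta\bigr\},
\]
which is nonempty if and only if $\Delta\le 2R$. For a fixed rule $\Phi$, let $\cE_{f,g}(\Phi)=\PR(\Phi(X)\ne Y)-\inf_{\Phi'}\PR(\Phi'(X)\ne Y)$. For a classifier $\hat\Phi$ built from the sample, let
\[
\cE_n(\hat\Phi)=\sup_{(f,g)\in\Theta}\E\,\cE_{f,g}(\hat\Phi),\qquad \cE_n^\star=\inf_{\hat\Phi}\cE_n(\hat\Phi).
\]
We denote by $\gamma$ the standard normal density, and set $Q(x)=\int_x^\infty\gamma$. Our results involve
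\[
r=R^2-\frac{\Delta^2}{4},\qquad d=(nr)^{\frac1{2s+1}},\qquad \rho=\sqrt{\frac dn}=r^{\frac{1}{4s+2}}\,n^{-\frac{s}{2s+1}}.
\]
Here $r$ is the part of the Sobolev budget that remains after the separation has been paid for, $d$ is the effective dimension, and $\rho$ is the estimation rate. Note that $\rho^2=rd^{-2s}$.

\para{Earlier work.} The closest results are Theorems 1 and 2 of \cite{GGM} (we use the numbering of the arXiv version). For $\Delta\le R/2$ and $n$ large, they give
\[
c\,e^{-2\Delta^2}\,\frac{\rho^2}{\rho\vee\Delta}\ \le\ \cE_n^\star\ \le\ C\,\frac{\rho^2\log^2n}{(\rho\log n)\vee\Delta}.
\]
The upper bound uses a projection classifier tuned with $s$ and $R$. The authors leave open the exact rate, suggesting that a factor close to $e^{-\Delta^2/8}$ could be gained. They also leave open adaptation to $s$.

Later work has mostly moved to other models and retains logarithmic factors. Examples are Gaussian processes with unknown covariances \cite{WSCL}, diffusions with space-dependent drift \cite{EM26}, and Ornstein--Uhlenbeck paths \cite{MR26}. In finite-dimensional discriminant analysis, Cai and Zhang \cite{CZ19} obtain minimax rates under sparsity, with a factor $e^{-(1/8+o(1))\Delta^2}$. Bing and Wegkamp \cite{BW23} describe the dependence on $\Delta$ in factor models, up to logarithms. In fixed dimension $p$, the classical expansion of the error of the plug-in rule has terms of order $(p-1)/(n\Delta)$ and $\Delta/n$ \cite[Section 6.6]{A03}, and both have counterparts below. Pinsker and blockwise Stein estimators were used to build features for classification in \cite{BCPBT}. We are not aware of an earlier exact minimax constant for \eqref{eq:model}.

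\para{Main contributions and outline.} We use two sets of conditions:
\begin{itemize}
\item[(H1)] $0\le\Delta\le R\wedge\sqrt n$ and $2\le d\le n$.
\item[(H2)] $s$ is fixed, $R$ and $\Delta$ may depend on $n$, and $d\to\infty$, $\rho\to0$, $\Delta^2=o(n)$, $\Delta^2=O(1+r)$.
\end{itemize}
For fixed $R$, (H2) just says that $nr\to\infty$. Section~\ref{s:upper} defines a classifier $\St$ that depends on none of $s$, $R$, $\Delta$. Its upper bounds and the lower bounds of Section~\ref{s:lower} give the following results.

\begin{theo}[A, exact rate]
There are absolute constants $c,C>0$ such that, under \textup{(H1)},
\[
c\,\psi_n\le\cE_n^\star\le\cE_n(\St)\le C\,\psi_n,\qquad\text{where}\quad
\psi_n=\gamma\Bigl(\frac\Delta2\Bigr)\Bigl(\frac{\rho^2}{\rho\vee\Delta}+\frac\Delta n\Bigr).
\]
\end{theo}

So there is no logarithm, the exponential factor is exactly $e^{-\Delta^2/8}$, and a third regime appears when $\Delta^2\ge d$.

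\begin{theo}[B, exact constant]
Let $\Psi_s$ be the explicit function of Section~\ref{s:profile}. Under \textup{(H2)},
\[
\cE_n^\star\sim\cE_n(\St)\sim\Lambda_n,\qquad\text{where}\quad
\Lambda_n=\gamma\Bigl(\frac\Delta2\Bigr)\Bigl(\rho\,\Psi_s\Bigl(\frac{\Delta}{2\rho}\Bigr)+\frac{\Delta}{4n}\Bigr).
\]
\end{theo}

The function $\Psi_s$ is constant on an interval $[0,t_\star]$ and strictly decreasing afterwards. For fixed $R$ and $nr\to\infty$, Theorem B contains in particular
\[
\cE_n^\star\sim
\begin{cases}
\dfrac{\Psi_s(0)}{\sqrt{2\pi}}\;R^{\frac1{2s+1}}\,n^{-\frac s{2s+1}}&\text{if }\Delta\le2t_\star\rho,\\[3mm]
P_s\,\dfrac{e^{-\Delta^2/8}}{\sqrt{2\pi}\,\Delta}\Bigl(R^2-\dfrac{\Delta^2}4\Bigr)^{\frac1{2s+1}}n^{-\frac{2s}{2s+1}}&\text{if }\Delta/\rho\to\infty,
\end{cases}
\]
where $P_s=(2s+1)^{\frac1{2s+1}}\bigl(\frac s{s+1}\bigr)^{\frac{2s}{2s+1}}$ is Pinsker's constant. The remaining separations form a thin layer near $2R$.

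\begin{theo}[C, nearly maximal separation]
Fix $s$ and $R$, and let $nr=O(1)$. Then
\[
\cE_n^\star\sim\frac{\gamma(R)}{8R}\,\cM_n+\bigl(1-2Q(R)\bigr)\,Q(R\sqrt n),
\]
where $\cM_n\asymp r$ is the minimax quadratic risk over an ellipsoid defined in Section~\ref{s:layer}.
\end{theo}

For fixed $s$ and $R$, every sequence of separations in $[0,2R]$ has a subsequence covered by Theorem B or Theorem C. The first-order asymptotics are therefore complete, except that we have no closed form for $\cM_n$. When $R$ grows with $n$, we make no claim outside (H1) and (H2). Section~\ref{s:prelim} contains preliminary results, and the proofs are in the appendices.

\para{Other notation.} The letters $c,C$ denote positive absolute constants that may change from line to line. We set $x_\pm=(\pm x)\vee0$. Throughout,
\[
h=f-g,\qquad m=\frac{f+g}2,\qquad D=\|h\|.
\]

\section{Preliminary results}\label{s:prelim}

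\subsection{Bayes classifier and risk formulas}

We identify a trajectory with its coefficients $X_j=\int_0^1\varphi_j\,dX$, and write $\langle u,X\rangle=\int_0^1u\,dX$. Given $Y$, the $X_j$ are independent Gaussian variables with variance $1$.

Let $\PR_m$ be the law of a trajectory with drift $m$, and let $\ell=\langle h,X\rangle-\langle h,m\rangle$. By Girsanov's formula, the two classes have densities $\exp(\pm\ell/2-D^2/8)$ with respect to $\PR_m$. Hence the Bayes classifier is $\Phi^\star=\one\{\ell\ge0\}$, its risk is $Q(D/2)$, and every fixed rule satisfies
\begin{equation}\label{eq:sinh}
\cE_{f,g}(\Phi)=e^{-D^2/8}\,\E_m\bigl[\sinh(|\ell|/2)\,\one\{\Phi\ne\Phi^\star\}\bigr].
\end{equation}
For a unit vector $u$, the rule $\one\{\langle u,X\rangle\ge0\}$ has risk
\begin{equation}\label{eq:lin}
\tfrac12\,Q\bigl(\tfrac12\langle u,h\rangle+\langle u,m\rangle\bigr)+\tfrac12\,Q\bigl(\tfrac12\langle u,h\rangle-\langle u,m\rangle\bigr).
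\end{equation}
For $(f,g)\in\Theta$, the parallelogram identity gives $\|h\|_s^2+4\|m\|_s^2\le4R^2$. Subtracting $D^2\ge\Delta^2$, we get
\begin{equation}\label{eq:budget}
\sum_{j\ge2}(j^{2s}-1)h_j^2+4\|m\|_s^2\le4r.
\end{equation}

\subsection{The transition profile}\label{s:profile}

For a measurable $v:(0,\infty)\to[0,\infty)$, let $I(v)=\int_0^\infty\frac{v}{1+v}$. For $t\ge0$, define
\begin{gather*}
p_s(t)=\sup\Bigl\{I(v):\ \int_0^\infty v\le t^2,\ \int_0^\infty x^{2s}v(x)\,dx\le1\Bigr\},\\
F_s(t)=t-\sqrt{t^2-p_s(t)},\qquad \Psi_s(t)=\sup_{t'\ge t}F_s(t').
\end{gather*}
One can think of $v(x)$ as the signal-to-noise ratio at frequency $xd$. Without the constraint $\int v\le t^2$, the first supremum is Pinsker's variational problem.

These functions can be computed. For $\beta\in(0,1]$ and $y\in(0,1]$, set $q_\beta(y)=\sqrt{1-\beta+\beta y^{2s}}$ and
\[
x_\beta=\Bigl(\int_0^1y^{2s}\bigl(q_\beta(y)^{-1}-1\bigr)\,dy\Bigr)^{-\frac1{2s+1}},\qquad
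t_\beta^2=x_\beta\int_0^1\bigl(q_\beta^{-1}-1\bigr).
\]
The value $t_1$ is finite if and only if $s<1$.

\begin{prop}\label{prop:profile}
\textup{(i)} The map $\beta\mapsto t_\beta$ is an increasing homeomorphism from $(0,1)$ onto $(0,t_1)$, and $p_s(t_\beta)=x_\beta\int_0^1(1-q_\beta)$. The function $p_s$ is continuous and nondecreasing, tends to $P_s$ at infinity, and equals $P_s$ on $[t_1,\infty)$.

\textup{(ii)} The equation
\[
\int_0^1\frac{(1-q_\beta)^2}{q_\beta}=\beta^2\int_0^1\bigl(q_\beta^{-1}-1\bigr)
\]
has a unique root $\beta_\star\in(0,1)$. Let $t_\star=t_{\beta_\star}$. Then $F_s$ increases strictly on $[0,t_\star]$ and decreases strictly on $[t_\star,\infty)$. Consequently,
\[
\Psi_s(t)=F_s(t\vee t_\star),\qquad\Psi_s(0)=(1-\beta_\star)\,t_\star,\qquad\Psi_s(t)\sim\frac{P_s}{2t}\quad(t\to\infty).
\]
\end{prop}

The proof is in Appendix~\ref{a:profile}. It follows that $\Lambda_n/\psi_n$ stays between two positive constants that depend only on $s$.

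For example, when $s=1/2$ the number $a=\sqrt{1-\beta_\star}$ solves $(1-a)(1+a)^2=2/3$. This gives $t_\star\approx0.779$ and $\Psi_s(0)\approx0.489$. A separation smaller than about $1.56\,\rho$ then brings no first-order gain.

\section{Upper bounds on the excess risk}\label{s:upper}

\subsection{A blockwise Stein classifier}

Let $N$ be the size of the smaller class in the sample. If $N=0$, we predict the label $1$. Otherwise, let $\bar X^k$ be the average of the first $N$ trajectories with label $k$, and set
\[
Z=\bar X^1-\bar X^0,\qquad M=\tfrac12(\bar X^1+\bar X^0),\qquad\sigma^2=2/N.
\]
Let $\E_N$ denote expectation given the labels of the sample. Given these labels,
\[
Z_j=h_j+\sigma\xi_j,\qquad M_j=m_j+\tfrac\sigma2\,\xi'_j,
\]
where all the $\xi_j,\xi'_j$ are independent $\cN(0,1)$ variables. We use the same number of trajectories from each class so that $Z$ and $M$ are independent.

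We estimate $h$ by a penalized blockwise Stein rule. Such rules are due to Cavalier and Tsybakov \cite{CT01,CT02}, following Efromovich and Pinsker \cite{EP84}. Let
\[
T_k=k^3,\qquad J_k=T_1+\dots+T_k=\frac{k^2(k+1)^2}4,\qquad\eps_k=\frac1{2k}.
\]
Write $u_{(k)}$ for the block $(u_j)_{J_{k-1}<j\le J_k}$ of a sequence $u$, and set
\[
\hat h_{(k)}=\lambda_kZ_{(k)},\qquad\lambda_k=\Bigl(1-\frac{(1+\eps_k)\sigma^2T_k}{\|Z_{(k)}\|^2}\Bigr)_+.
\]
Almost surely, only finitely many $\lambda_k$ are nonzero (Lemma~\ref{lem:stein}). Our classifier is
\[
\St(X)=\one\Bigl\{\sum_j\hat h_j\,(X_j-M_j)\ge0\Bigr\}.
\]

\subsection{From estimation to classification}

The risk of a linear rule is governed by the angle between $\hat h$ and $h$, a point of view developed by Girard \cite{G09}. We use it in place of a margin argument. Let
\[
L=\|\hat h-h\|^2,\qquad A=\frac{\langle\hat h,h\rangle}{\|\hat h\|}\quad(A=0\text{ if }\hat h=0),\qquad G(x)=\gamma(x/2)\,e^{\sigma^2x^2/32}.
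\]

\begin{lem}\label{lem:angle}
If $N\ge1$, then $A_+^2\ge D^2-L$, $\ 0\le D-A\le2\bigl(D\wedge\frac LD\bigr)$, and
\[
\E_N\,\cE_{f,g}(\St)\le\frac{G(D)}2\;\E_N\Bigl[\Bigl(D-A+\frac{\sigma^2D}8\Bigr)e^{L/8}\Bigr].
\]
\end{lem}

\subsection{Estimation error}

Let $b_k=\|h_{(k)}\|^2$ and $V_k=\sigma^2T_k$. Part (i) below is an oracle inequality of the type proved in \cite{CT01,CT02}. Part (iii) is needed when the signal is too weak to be detected: it shows that $\hat h$ cannot point far in the wrong direction.

\begin{lem}\label{lem:stein}
Given the labels, and if $N\ge1$, almost surely $\lambda_k=0$ for all large $k$. Moreover:
\begin{itemize}
\item[\textup{(i)}] $\displaystyle\E_NL\le\sum_k(1+7\eps_k)\frac{b_kV_k}{b_k+V_k}+C\sigma^2$;
\item[\textup{(ii)}] $\sqrt L\le\sqrt{\E_NL}+2\sigma\Gamma$, where $\Gamma\ge0$ satisfies $\PR_N(\Gamma>y)\le e^{-y^2/2}$ for all $y>0$;
\item[\textup{(iii)}] $\E_NA_-\le\sigma$.
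\end{itemize}
\end{lem}

\subsection{Exact rate and exact constant}

\begin{thm}\label{thm:upper}
Under \textup{(H1)}, $\cE_n(\St)\le C\psi_n$. Under \textup{(H2)}, $\cE_n(\St)\le(1+o(1))\Lambda_n$.
\end{thm}

\noindent\textit{Sketch of the proof.} We have $\sigma^2\approx4/n$. By Lemma~\ref{lem:stein}, $L$ is at most about $4\rho^2p_s(t)$, where $t=D/(2\rho)$. Hence $D-A$ is at most about $D-\sqrt{D^2-L}\le2\rho F_s(t)$. We insert this in Lemma~\ref{lem:angle} and maximize over $D\ge\Delta$. The full proof, and those of the two lemmas, are in Appendix~\ref{a:upper}.

\section{Lower bounds on the excess risk}\label{s:lower}

\subsection{From classification to estimation}

A lower bound must hold for nonlinear classifiers too. The next lemma turns any rule into an estimator of the Bayes hyperplane, with no loss in the leading constant. The idea is to replace the rule by a boundary fragment, in the sense of \cite{MT99}, and to project its boundary on the affine functions.

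\begin{lem}\label{lem:red}
Let $\Phi$ be a fixed rule and $\eta>0$. There exist $\hat\mu\in\R$ and $\hat\theta\perp\varphi_1$, depending only on $\Phi$ and $\eta$, with the following property. If $h=a(\varphi_1+\theta)$ and $m=\mu\varphi_1$, with $a>0$ and $\theta\perp\varphi_1$, then
\[
\sqrt{\cE_{f,g}(\Phi)}\ \ge\ \sqrt{\frac a4\,e^{-D^2/8}\,\gamma(\eta+|\mu|)}\ \Bigl(\sqrt{(\hat\mu-\mu)^2+\|\hat\theta-\theta\|^2}-\frac{\mu^2+\|\theta\|^2}{2\eta}\Bigr).
\]
\end{lem}

\subsection{Minimax lower bounds}

\begin{thm}\label{thm:lower}
If $0\le\Delta\le R$ and $2\le d\le n$, then $\cE_n^\star\ge c\,\psi_n$. Under \textup{(H2)}, $\cE_n^\star\ge(1-o(1))\Lambda_n$.
\end{thm}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorems A and B. The range of the first bound contains that of \cite[Theorem 2]{GGM}.

The proof is in Appendix~\ref{a:lower}. When $\Delta\gg\rho$, it combines Lemma~\ref{lem:red} with Pinsker's theorem. When $\Delta=O(\rho)$, the direction of $h$ cannot be estimated consistently, and we use a Gaussian prior instead, as in \cite{P80} and, for Gaussian mixtures, \cite{N22}.

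\subsection{Nearly maximal separation}\label{s:layer}

Let
\[
\cW=\Bigl\{w\perp\varphi_1:\ \sum_{j\ge2}(j^{2s}-1)w_j^2\le4r\Bigr\}.
\]
Let $\cM_n$ be the minimax quadratic risk for estimating $w\in\cW$ from independent observations $\cN(w_j,4/n)$, $j\ge2$.

\begin{thm}\label{thm:layer}
Fix $s$ and $R$, and assume that $nr=O(1)$. Then $\cM_n\asymp r$ and
\[
\cE_n^\star=\frac{\gamma(R)}{8R}\,\cM_n+\bigl(1-2Q(R)\bigr)Q(R\sqrt n)+o(r).
\]
\end{thm}

This implies Theorem C. The second term is the cost of guessing the sign of $h_1$. The classifier used in the proof knows $s$, $R$ and $\Delta$, and some such knowledge is necessary: a classifier that is rate-optimal at $\Delta=2R$ is not even uniformly consistent at any smaller separation.

\begin{prop}\label{prop:noadapt}
Fix $s$, $R$ and $\Delta_0<2R$. If the worst-case excess risk of $\hat\Phi$ over $\Theta_s(R,2R)$ is $O(e^{-nR^2/2})$, then its worst-case excess risk over $\Theta_s(R,\Delta_0)$ is bounded away from $0$ for large $n$.
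\end{prop}

Both results are proved in Appendix~\ref{a:layer}.

\appendix

\section{Proof of Proposition~\ref{prop:profile}}\label{a:profile}

\textit{(i)} Let $v_\beta(x)=q_\beta(x/x_\beta)^{-1}-1$ for $x\le x_\beta$, and $v_\beta(x)=0$ otherwise. Then
\[
\int x^{2s}v_\beta=1,\qquad\int v_\beta=t_\beta^2,\qquad I(v_\beta)=x_\beta\int_0^1(1-q_\beta).
\]
For each $x>0$, $v_\beta(x)$ is the unique maximizer over $z\ge0$ of
\[
\frac z{1+z}-\Bigl(1-\beta+\beta(x/x_\beta)^{2s}\Bigr)z.
\]
Integrating in $x$ shows that every $v$ admissible for $p_s(t)$ satisfies
\begin{equation}\label{eq:lagr}
I(v)\le I(v_\beta)+(1-\beta)(t^2-t_\beta^2),
\end{equation}
with strict inequality unless $v=v_\beta$ almost everywhere. For $\beta=1$ the last term is absent. Thus $p_s(t_\beta)=I(v_\beta)$ for $\beta<1$. Also $p_s\le I(v_1)$, with equality on $[t_1,\infty)$. Since $q_1(y)=y^s$, we have $x_1^{2s+1}=(s+1)(2s+1)/s$, and so $I(v_1)=x_1s/(s+1)=P_s$.

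Let $\beta<\beta'<1$. Two applications of \eqref{eq:lagr} give
\[
(1-\beta')(t_{\beta'}^2-t_\beta^2)<p_s(t_{\beta'})-p_s(t_\beta)<(1-\beta)(t_{\beta'}^2-t_\beta^2).
\]
Hence $t_{\beta'}>t_\beta$. The map $\beta\mapsto t_\beta$ is continuous, and $t_\beta^2\asymp\beta^{2s/(2s+1)}$ as $\beta\to0$. As $\beta\uparrow1$, monotone convergence gives $t_\beta\to t_1$ and $I(v_\beta)\to P_s$. This proves (i). The last display also shows that $p_s'(t_\beta)=2t_\beta(1-\beta)$.

\medskip\noindent
\textit{(ii)} At $t=t_\beta$ we have $t^2-p_s(t)=x_\beta\int_0^1(1-q_\beta)^2/q_\beta>0$ and
\[
F_s'(t)=1-\frac{\beta t}{\sqrt{t^2-p_s(t)}}.
\]
So $F_s'(t_\beta)$ has the sign of
\[
H(\beta)=\int_0^1\frac{(1-q_\beta)^2}{q_\beta}-\beta^2\int_0^1\bigl(q_\beta^{-1}-1\bigr)=(1-\beta^2)\int_0^1\bigl(q_\beta^{-1}-1\bigr)-\int_0^1(1-q_\beta).
\]
Let $c_k=\binom{2k}k4^{-k}$ and $z_k=\int_0^1(1-y^{2s})^k\,dy$. Both sequences are positive and decreasing. The expansions $(1-u)^{-1/2}=\sum_{k\ge0}c_ku^k$ and $(1-u)^{1/2}=1-\sum_{k\ge1}c_ku^k/(2k-1)$ give
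\[
\frac{H(\beta)}{\beta^2}=\frac{z_2}4-\sum_{k\ge3}\Bigl(c_{k-2}z_{k-2}-\frac{2k-2}{2k-1}\,c_kz_k\Bigr)\beta^{k-2}.
\]
Every bracket is positive. So $H(\beta)/\beta^2$ is strictly decreasing, and it is positive near $0$. Since $q_\beta^{-1}\le(1-\beta)^{-1/2}$, the second expression for $H$ tends to $-s/(s+1)$ as $\beta\uparrow1$. Therefore $H$ changes sign exactly once, from positive to negative.

On $[t_1,\infty)$, the function $F_s(t)=t-\sqrt{t^2-P_s}$ is strictly decreasing. At $t_\star$ we have $\sqrt{t_\star^2-p_s(t_\star)}=\beta_\star t_\star$, which gives the value of $\Psi_s(0)$. The behaviour at infinity follows from $p_s\to P_s$. \qed

\section{Proof of the upper bounds}\label{a:upper}

\subsection{Proof of Lemma~\ref{lem:angle}}

We have $L=\|\hat h\|^2-2\|\hat h\|A+D^2\ge D^2-A_+^2$, and $|A|\le D$. If $A\ge0$, then $D-A\le(D^2-A^2)/D\le L/D$. If $A<0$, then $L\ge D^2$, so $D-A\le2D\le2L/D$.

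Let $\kappa=(1+\sigma^2/4)^{-1/2}$. Given the labels, $Z$ and $Y$, the variable $\langle\hat h,X-M\rangle/\|\hat h\|$ is Gaussian with mean $(2Y-1)A/2$ and variance $\kappa^{-2}$. The conditional error probability is therefore $Q(\kappa A/2)$. This also holds if $\hat h=0$. Now
\[
Q(\kappa A/2)-Q(D/2)\le\tfrac12(D-\kappa A)\,\gamma(\kappa A_+/2).
\]
To conclude, use $D-\kappa A\le D-A+\sigma^2D/8$ and $\kappa^2A_+^2\ge D^2-L-\sigma^2D^2/4$. \qed

\subsection{Proof of Lemma~\ref{lem:stein}}

Let $\zeta_k=\langle\xi_{(k)},h_{(k)}\rangle/\|h_{(k)}\|\sim\cN(0,1)$. If $h_{(k)}=0$, use any unit vector in its place. Define
\[
\Omega_k=\Bigl\{\bigl|\|\xi_{(k)}\|^2/T_k-1\bigr|\le\eps_k/2,\ \ |\zeta_k|\le\eps_k\sqrt{T_k}/2\Bigr\}.
\]
Since $\eps_k^2T_k=k/4$, Gaussian and chi-square tail bounds give $\PR_N(\Omega_k^c)\le4e^{-ck}$. By the Borel--Cantelli lemma, $\|Z_{(k)}\|\le D+\sigma\sqrt{(1+\eps_k/2)T_k}$ for all large $k$. As $\eps_k\sqrt{T_k}\to\infty$, this forces $\lambda_k=0$ for all large $k$.

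\medskip\noindent
\textit{(i)} Fix a block and drop the index $k$. On $\Omega$, expanding the square gives, for all real $x,y$,
\begin{equation}\label{eq:iso}
\Bigl|\,\|xh+y\sigma\xi\|^2-(x^2b+y^2V)\Bigr|\le\eps\,(x^2b+y^2V).
\end{equation}
Let $\lambda^*=b/(b+V)$. Taking $x=y=1$, and using $\eps\le1/2$, we get
\[
1-\lambda^*\le\frac{(1+\eps)V}{\|Z\|^2}\le(1+4\eps)(1-\lambda^*).
\]
Hence $0\le\lambda^*-\lambda\le\lambda^*\wedge4\eps(1-\lambda^*)$. Taking $x=\lambda-1$ and $y=\lambda$ in \eqref{eq:iso}, we find on $\Omega$
\[
\|\lambda Z-h\|^2\le(1+\eps)(b+V)\bigl[\lambda^*(1-\lambda^*)+(\lambda^*-\lambda)^2\bigr]\le(1+\eps)(1+4\eps)\frac{bV}{b+V},
\]
and $(1+\eps)(1+4\eps)\le1+7\eps$.

We always have $\|(1-\lambda)Z\|^2\le(1+\eps)V$, so $\|\lambda Z-h\|^2\le3V+2\sigma^2\|\xi\|^2$. By the Cauchy--Schwarz inequality, the event $\Omega_k^c$ contributes at most $C\sigma^2k^3e^{-ck}$ to the risk of block $k$. Summing over $k$ gives (i).

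\medskip\noindent
\textit{(ii)} For $a>0$, the map $z\mapsto(1-a/\|z\|^2)_+z$ is continuous and vanishes on the ball $\|z\|^2\le a$. Outside this ball, its Jacobian is symmetric with eigenvalues $1\pm a/\|z\|^2\in[0,2]$. The map is therefore $2$-Lipschitz. So the square root of the loss on the first $K$ blocks is a $2\sigma$-Lipschitz function of $\xi$. Apply Gaussian concentration \cite[Theorem 5.6]{BLM} and let $K\to\infty$.

\medskip\noindent
\textit{(iii)} We have $\langle Z_{(k)},h_{(k)}\rangle=b_k+\sigma\sqrt{b_k}\,\zeta_k\ge-\sigma^2\zeta_k^2/4$. Also $\|\hat h\|^2\ge\sigma^2\sum_k\lambda_k^2T_k$, because $\lambda_k>0$ implies $\|Z_{(k)}\|^2\ge\sigma^2T_k$. By the Cauchy--Schwarz inequality,
\[
A_-\le\frac\sigma4\,\frac{\sum_k\lambda_k\zeta_k^2}{(\sum_k\lambda_k^2T_k)^{1/2}}\le\frac\sigma4\Bigl(\sum_k\frac{\zeta_k^4}{T_k}\Bigr)^{1/2}.
\]
Thus $\E_NA_-\le\frac\sigma4(3\sum_kk^{-3})^{1/2}\le\sigma$. \qed

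\subsection{Proof of Theorem~\ref{thm:upper}}

Assume (H1), or assume (H2) with $n$ large. In both cases $\rho\le1$, $d\ge2$ and $\Delta^2\le n$. Let
\[
\omega(x)=\frac{\rho^2}{\rho\vee x}+\frac xn,\qquad\text{so that}\quad\psi_n=\gamma(\Delta/2)\,\omega(\Delta).
\]

\para{Step 1: unbalanced samples.} Distinguishing $\Delta\ge1$ from $\Delta<1$, we see that $\omega(\Delta)\ge1/n$. Hence $\psi_n\ge c\,e^{-n/8}/n$, and the first claim is trivial for $n<40$. By Hoeffding's inequality,
\[
\PR(N<n/5)\le2e^{-0.18n}\le Ce^{-cn}\psi_n.
\]
From now on we assume $n\ge40$ and $N\ge n/5$, so that $\sigma^2\le10/n\le1/4$.

\para{Step 2: the rate.} Let $(f,g)\in\Theta$. We have $\sum_{j>d}h_j^2\le8\rho^2$. Under (H1) this follows from $\|h\|_s^2\le4R^2\le16r/3$. Under (H2) it follows from \eqref{eq:budget} as soon as $d^{2s}\ge2$.

The first $J_k$ that is at least $d$ is at most $9d$. In Lemma~\ref{lem:stein}(i), bound $b_kV_k/(b_k+V_k)$ by $V_k$ up to this block and by $b_k$ afterwards. This gives $\E_NL\le C\rho^2$. By Lemma~\ref{lem:stein}(ii), $L\le C\rho^2+8\sigma^2\Gamma^2$. Since $\sigma^2\le\frac14\wedge5\rho^2$, it follows that
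\begin{equation}\label{eq:moments}
\E_N\bigl[(1+L/\rho^2)^2e^{L/8}\bigr]\le C.
\end{equation}
Lemma~\ref{lem:angle} gives
\begin{equation}\label{eq:DA}
D-A\le2\,(1+L/\rho^2)\,\frac{\rho^2}{\rho\vee D}.
\end{equation}
Combining that lemma with \eqref{eq:moments}, \eqref{eq:DA} and $e^{L/8}-1\le Le^{L/8}$, we obtain
\begin{equation}\label{eq:master}
\E_N\,\cE_{f,g}(\St)\le\frac{G(D)}2\Bigl[\E_N(D-A)+\frac{\sigma^2D}8+C\rho^2\omega(D)\Bigr]\le C\,G(D)\,\omega(D).
\end{equation}
The function $G$ is decreasing on $[0,\infty)$, and $xG(x)$ is decreasing on $[3,\infty)$. Therefore, for $D\ge\Delta$,
\begin{equation}\label{eq:mono}
G(D)\le G(\Delta),\qquad G(D)\,\frac Dn\le G(\Delta)\,\frac{\Delta+3\cdot\one\{\Delta\le3\}}n\le G(\Delta)\Bigl(\frac\Delta n+\frac{9\,\omega(\Delta)}d\Bigr).
\end{equation}
Since $\sigma^2\Delta^2\le10$, we have $G(\Delta)\le C\gamma(\Delta/2)$. Hence $\E_N\,\cE_{f,g}(\St)\le C\psi_n$. With Step 1, this proves the first claim.

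\para{Step 3: the sharp bound on $L$.} Assume (H2). The event $|N-n/2|>n^{3/4}$ has probability $o(1)$, so by Steps 1 and 2 it contributes $o(\psi_n)$. It thus suffices to consider an arbitrary sequence of pairs $(f,g)\in\Theta$ and an arbitrary deterministic sequence $N\sim n/2$. Then $\sigma^2d\sim4\rho^2$. Let $t=D/(2\rho)$ and $k_0=\lfloor d^{1/8}\rfloor$.

Define $v=b_k/V_k$ on $(J_{k-1}/d,J_k/d]$ for $k>k_0$, and $v=0$ elsewhere. Then
\[
\sum_{k>k_0}\frac{b_kV_k}{b_k+V_k}=\sigma^2d\,I(v),\qquad\int v\le\frac{D^2}{\sigma^2d}=(1+o(1))\,t^2.
\]
Uniformly over $k>k_0$ and over $j$ in block $k$, we have $J_k^{2s}\le(1+o(1))(j^{2s}-1)$. So by \eqref{eq:budget},
\[
\int x^{2s}v\le\frac{\sum_{k>k_0}J_k^{2s}b_k}{\sigma^2d^{2s+1}}\le(1+o(1))\,\frac{4r}{\sigma^2nr}=1+o(1).
\]
Since $I(v/a)\ge I(v)/a$ for $a\ge1$, we get $I(v)\le(1+o(1))\,p_s(t)\le p_s(t)+o(1)$.

The first $k_0$ blocks contribute at most $C\sigma^2\sqrt d=o(\rho^2)$ to Lemma~\ref{lem:stein}(i). Thus $\E_NL\le4\rho^2(p_s(t)+o(1))$. As $\sigma=o(\rho)$, Lemma~\ref{lem:stein}(ii) gives
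\[
L\le4\rho^2\bigl(p_s(t)+\delta\bigr),
\]
where $\delta\ge0$ tends to $0$ in probability.

\para{Step 4: the constant.} We claim that
\begin{equation}\label{eq:key}
\E_N(D-A)\le2\rho F_s(t)+o\Bigl(\frac{\rho^2}{\rho\vee D}\Bigr).
\end{equation}
By extracting subsequences, we may assume that $t$ is bounded or tends to infinity. Recall that $A\ge\sqrt{(D^2-L)_+}-A_-$.

If $t$ is bounded, then Lemma~\ref{lem:stein}(iii) gives
\[
\frac{D-A}{2\rho}\le F_s(t)+\sqrt\delta+\frac{A_-}{2\rho}=F_s(t)+o_\PR(1).
\]
If $t\to\infty$, then with probability tending to one $L<D^2$, hence $A>0$, and
\[
\frac{D-A}{2\rho}\le t-\sqrt{t^2-p_s(t)-\delta}=F_s(t)+o_\PR(1/t).
\]
By \eqref{eq:moments} and \eqref{eq:DA}, the variables $(D-A)(\rho\vee D)/\rho^2$ are uniformly integrable. This proves \eqref{eq:key}.

Finally, $F_s(t)\le\Psi_s(\Delta/(2\rho))$, and $G(\Delta)\sim\gamma(\Delta/2)$ because $\Delta^2=o(n)$. Inserting \eqref{eq:key} and \eqref{eq:mono} in the first inequality of \eqref{eq:master} gives $\E_N\,\cE_{f,g}(\St)\le\Lambda_n+o(\psi_n)$. Since $\psi_n=O(\Lambda_n)$, the proof is complete. \qed

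\section{Proof of the lower bounds}\label{a:lower}

\subsection{Proof of Lemma~\ref{lem:red}}

Under $\PR_m$, the coordinate $X_1\sim\cN(\mu,1)$ is independent of $X'=(X_j)_{j\ge2}$. The law of $X'$ is standard Gaussian, whatever the parameters. We have $\ell=a(X_1-y)$, where $y=\mu-\langle\theta,X'\rangle$. Let $\bar y$ be the projection of $y$ on $[-\eta,\eta]$, and let
\[
\hat y=\eta-\int_{-\eta}^\eta\Phi(x,X')\,dx.
\]
The same formula with $\Phi^\star$ in place of $\Phi$ gives $\bar y$.

Suppose that $\hat y>\bar y$. Then $\bar y\ge y$, and $\Phi(\cdot,X')$ vanishes on a subset of $[\bar y,\eta]$ of length at least $\hat y-\bar y$. On this subset $\Phi^\star=1$ and $|x-y|\ge x-\bar y$. The case $\hat y<\bar y$ is symmetric. In all cases,
\[
\int_{-\eta}^\eta|x-y|\,\one\{\Phi\ne\Phi^\star\}\,dx\ge\frac{(\hat y-\bar y)^2}2.
\]
By \eqref{eq:sinh} and $\sinh u\ge u$ for $u\ge0$,
\[
\cE_{f,g}(\Phi)\ge\frac a4\,e^{-D^2/8}\,\gamma(\eta+|\mu|)\;\E(\hat y-\bar y)^2.
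\]

Set $\hat\mu=\E\hat y$ and $\hat\theta_j=-\E[\hat yX_j]$ for $j\ge2$, the expectations being over $X'$. Bessel's inequality gives
\[
\E(\hat y-y)^2\ge(\hat\mu-\mu)^2+\|\hat\theta-\theta\|^2.
\]
Moreover, $|y-\bar y|=(|y|-\eta)_+\le y^2/(4\eta)$ and $\E y^4\le3(\mu^2+\|\theta\|^2)^2$. So the $\mathbb L^2$ norm of $y-\bar y$ is at most $(\mu^2+\|\theta\|^2)/(2\eta)$. The triangle inequality concludes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\para{A submodel.} Fix $a\ge0$, and let $h=a\varphi_1+w$ and $m=\mu\varphi_1$, with $w\perp\varphi_1$. Then
\begin{equation}\label{eq:member}
\|f\|_s^2\vee\|g\|_s^2=(a/2+|\mu|)^2+\|w\|_s^2/4.
\end{equation}
Let $S_i=2Y^{(i)}-1$ and $Z'=\frac2n\sum_iS_iX^{(i)}$. The statistics
\[
\frac1n\sum_i\bigl(X_1^{(i)}-aS_i/2\bigr)\sim\cN(\mu,1/n),\qquad Z_j'\sim\cN(w_j,4/n)\quad(j\ge2)
\]
are independent, and together they are sufficient for $(\mu,w)$.

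If $a>0$, we apply Lemma~\ref{lem:red} to a classifier $\hat\Phi$ conditionally on the sample, with $\theta=w/a$. This produces estimators $\hat\mu$ and $\hat\theta$. Let $\mathrm{MSE}=\E[(\hat\mu-\mu)^2+\|\hat\theta-\theta\|^2]$ and $\nu^2=\mu^2+\|\theta\|^2$. Minkowski's inequality gives
\begin{equation}\label{eq:mink}
\E\,\cE_{f,g}(\hat\Phi)\ge\frac a4\,e^{-D^2/8}\,\gamma(\eta+|\mu|)\Bigl(\sqrt{\mathrm{MSE}}-\frac{\nu^2}{2\eta}\Bigr)_+^2.
\end{equation}

\para{The non-asymptotic bound.} Take $a=\rho\vee\Delta\le R$. Let $\mu=\pm1/(8\sqrt n)$, let $w_j=\pm1/(4\sqrt n)$ for $2\le j\le d$, and let $w_j=0$ for $j>d$. Since $nR^2\ge d^{2s+1}\ge1$, we have $|\mu|\le R/8$ and $\|w\|_s\le R/4$. By \eqref{eq:member}, all these parameters belong to $\Theta$. They share the same values of $D$ and $\nu$, and
\[
D^2\le\Delta^2+2,\qquad\frac1{64n}+\frac{\rho^2}{48a^2}\le\nu^2\le\frac14.
\]
Draw the signs independently and uniformly. Any guess of a given sign is wrong with probability at least $Q(1/8)\ge1/4$. So some choice of signs has $\mathrm{MSE}\ge\nu^2/4$. With $\eta=1$, the last factor in \eqref{eq:mink} is then at least $\nu^2/16$. Hence $\cE_n^\star\ge c\,e^{-\Delta^2/8}a\nu^2\ge c\,\psi_n$.

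\medskip
Now assume (H2). By extracting subsequences, it suffices to treat the two cases below.

\para{First case: $\Delta/\rho\to\infty$.} We use three classical facts.
\begin{itemize}
\item Pinsker's theorem \cite{P80}, \cite[Chapter 3]{T09}: with independent observations $\cN(w_j,\tau^2)$, the minimax quadratic risk over $\{\sum_jj^{2s}w_j^2\le B\}$ is equivalent to $P_sB^{\frac1{2s+1}}\tau^{\frac{4s}{2s+1}}$ as $B/\tau^2\to\infty$.
\item The van Trees inequality \cite[Chapter 2]{T09}: with one observation $\cN(\mu,1/n)$, the minimax quadratic risk over $|\mu|\le K/\sqrt n$ is at least $n^{-1}(1+\pi^2/K^2)^{-1}$.
\item The minimax theorem \cite[Chapter 4]{J}: in these Gaussian models, the minimax quadratic risk over a compact set is the supremum of the Bayes risks. Taking product priors, minimax risks add over independent experiments.
\end{itemize}
Fix a small $\eps>0$ and take $a=\Delta$. Let $w$ range over
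\[
\cW_\eps=\bigl\{w:\ w_j=0\text{ for }j\le\eps d,\ \ \|w\|_s^2\le4(1-\eps)r\bigr\}.
\]
On this set, $\|w\|^2\le4\eps^{-2s}\rho^2\to0$. An estimator for $\cW_\eps$ extends to the full ellipsoid by using the raw observations for $j\le\eps d$, at a cost of at most $4\eps\rho^2$. By Pinsker's theorem, the minimax risk over $\cW_\eps$ is therefore at least $4\rho^2\bigl((1-\eps)P_s-\eps-o(1)\bigr)$.

Since $\Delta^2=O(1+r)$, we may assume, after a further extraction, that $\Delta^2=O(r)$ or $\Delta=O(1)$.
\begin{itemize}
\item If $\Delta^2=O(r)$, let $\mu$ range over $|\mu|\le1/(\eps\sqrt n)$. Then $\Delta|\mu|+\mu^2=o(r)$, because $nr\to\infty$.
\item Otherwise $\Delta=O(1)$, and we take $\mu=0$. In this case $1/n=o(\rho^2/\Delta^2)$, because $d\to\infty$.
\end{itemize}
In both cases, \eqref{eq:member} shows that all the parameters belong to $\Theta$ for large $n$.

Let $\bar\nu^2=4P_s\rho^2/\Delta^2+1/n$, which tends to $0$, and take $\eta=\sqrt{\bar\nu}$. By the three facts above, some parameter has
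\[
\mathrm{MSE}\ge\bigl(1-C_s\eps-o(1)\bigr)\bar\nu^2,
\]
where $C_s$ depends only on $s$. Uniformly over the parameters, $\nu=O(\bar\nu)$, so $\nu^2/\eta=o(\bar\nu)$. Also $e^{-D^2/8}\gamma(\eta+|\mu|)\sim\gamma(\Delta/2)$. Hence \eqref{eq:mink} gives
\[
\cE_n^\star\ge\bigl(1-C_s\eps-o(1)\bigr)\,\gamma\Bigl(\frac\Delta2\Bigr)\Bigl(\frac{P_s\rho^2}\Delta+\frac\Delta{4n}\Bigr).
\]
Since $\rho\Psi_s(\Delta/(2\rho))\sim P_s\rho^2/\Delta$ and $\eps$ is arbitrary, this is the claim.

\para{Second case: $\Delta/(2\rho)\to t_0<\infty$.} Here $\Lambda_n\sim\gamma(0)\,\rho\,\Psi_s(t_0)$. Fix $t>t_0$. Let $v\ge0$ be continuous with compact support in $[0,\infty)$, and such that $\int v\le t^2$ and $\int x^{2s}v<1$. The functions $(1-\eps)(v_\beta\wedge\eps^{-1})$, with $v_\beta$ as in Appendix~\ref{a:profile}, show that $I(v)$ can be taken arbitrarily close to $p_s(t)$.

Take $\mu=0$ and $a^2=4\rho^2(t^2-\int v)$. Draw independent coefficients $w_j\sim\cN\bigl(0,\frac4nv(j/d)\bigr)$ for $j\ge2$. Given the sample, $h$ is Gaussian with a finite-rank covariance $\Sigma$ and with mean $\tilde h$, where
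\[
\tilde h_1=a,\qquad\tilde h_j=\frac{v(j/d)}{1+v(j/d)}\,Z_j'\quad(j\ge2).
\]
Computing means and variances, and using $\rho^2/r=d^{-2s}\to0$, we get the following limits in $\mathbb L^2$:
\[
\frac{\|h\|^2}{4\rho^2}\to t^2,\qquad\frac{\|\tilde h\|^2}{4\rho^2}\to t^2-I(v),\qquad\frac{\|h\|_s^2}{4r}\to\int x^{2s}v<1.
\]
In particular, $(f,g)=(h/2,-h/2)$ belongs to $\Theta$ with probability tending to one.

Given the sample and $Y$, the new trajectory is Gaussian with mean $(2Y-1)\tilde h/2$ and covariance $\mathrm{Id}+\Sigma/4$. So, given the sample, every classifier errs with probability at least
\[
Q\bigl(\|(\mathrm{Id}+\Sigma/4)^{-1/2}\tilde h\|/2\bigr)\ge Q(\|\tilde h\|/2).
\]
Since $\rho\to0$, its excess risk averaged over the prior is at least
\[
\E\bigl[Q(\|\tilde h\|/2)-Q(\|h\|/2)\bigr]=\gamma(0)\,\rho\Bigl(t-\sqrt{t^2-I(v)}+o(1)\Bigr).
\]
The excess risk never exceeds $1-2Q(\|h\|/2)\le\gamma(0)\|h\|$. By the Cauchy--Schwarz inequality, the parameters outside $\Theta$ contribute only $o(\rho)$ to this average. Therefore $\liminf\cE_n^\star/\rho\ge\gamma(0)F_s(t)$ for every $t>t_0$. As $F_s$ is continuous, the supremum of the right-hand side is $\gamma(0)\Psi_s(t_0)$. \qed

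\section{Proofs for nearly maximal separation}\label{a:layer}

Here $s$ and $R$ are fixed. All $O(\cdot)$ and $o(\cdot)$ terms are uniform over the parameters. We keep the notation $S_i$ and $Z'$ of Appendix~\ref{a:lower}.

\subsection{Proof of Theorem~\ref{thm:layer}}

We have $r=O(1/n)$ and $\Delta=2R-O(r)$. The set $\cW$ is convex and compact, and $\|w\|^2=O(r)$ on it. So $\cM_n=O(r)$. The two points $\pm2^{1-s}\sqrt r\,\varphi_2$ of $\cW$ are $O(n^{-1/2})$ apart, and a two-point bound gives $\cM_n\asymp r$.

\para{Upper bound.} Let $(f,g)\in\Theta$ and $w=h-h_1\varphi_1$. By \eqref{eq:budget}, $w\in\cW$ and $\|m\|^2\le r$. It follows that $D$ and $|h_1|$ are both $2R-O(r)$. Since $|m_1|+|h_1|/2=|f_1|\vee|g_1|\le R$, we also have $m_1=O(r)$.

Given the labels, $Z'=h+2\bar Sm+2n^{-1/2}\xi$, where $\bar S=\frac1n\sum_iS_i$ and $\xi$ is standard Gaussian. Removing the shift $2\bar Sm$ changes the law of $Z'$ by at most $\sqrt n\,\|m\|\,\E|\bar S|\le\sqrt r$ in total variation. Apply to $(Z_j')_{j\ge2}$ a $\cW$-valued estimator $\tilde w$ that is minimax up to $o(r)$. Its loss is always $O(r)$, so
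\[
\E\|\tilde w-w\|^2\le\cM_n+o(r).
\]

Let $u$ be the unit vector in the direction of $\check h=2R\,\mathrm{sign}(Z_1')\,\varphi_1+\tilde w$, and use the rule $\one\{\langle u,X\rangle\ge0\}$. We have $\langle u,m\rangle=O(r)$. By \eqref{eq:lin}, the risk given the sample is $Q(\langle u,h\rangle/2)+O(r^2)$.

If $Z_1'$ has the sign of $h_1$, then $\|\check h-h\|^2=\|\tilde w-w\|^2+O(r^2)$. As in Lemma~\ref{lem:angle}, $\langle u,h\rangle\ge(D^2-\|\check h-h\|^2)^{1/2}$. The excess risk is then at most
\[
\frac{\gamma(R)}{8R}\,\|\tilde w-w\|^2+O(r^2).
\]
Otherwise $\langle u,h\rangle=-2R+O(r)$, and the excess risk is $1-2Q(R)+O(r)$. This second event has probability at most
\[
Q\bigl(\sqrt n\,(|h_1|/2-|m_1|)\bigr)\le Q(R\sqrt n)+o(r),
\]
by the mean value theorem. Adding the two contributions proves the upper bound.

\para{Lower bound.} For $w\in\cW$, let $a_w=(\Delta^2-\|w\|^2)^{1/2}=2R-O(r)$ and $h_w=a_w\varphi_1+w$. Then $\|h_w\|=\Delta$ and $\|h_w\|_s\le2R$. So the two pairs $(f,g)=\pm(h_w/2,-h_w/2)$ belong to $\Theta$.

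Let $\PR_\pm$ be the corresponding laws of the sample. Let $e_\pm$ be the corresponding excess risks of a classifier $\hat\Phi$, given the sample. Exchanging $f$ and $g$ turns an error probability $p$ into $1-p$, so $e_++e_-=1-2Q(\Delta/2)$. The measure $\PR_+\wedge\PR_-$ has mass $2Q(\Delta\sqrt n/2)$, which is at least $2Q(R\sqrt n)$ and tends to $0$. Hence
\begin{equation}\label{eq:pm}
\cE_n(\hat\Phi)\ge\bigl(1-2Q(R)\bigr)Q(R\sqrt n)-o(r)+\frac12\sum_\pm\int e_\pm\,d(\PR_\pm-\PR_+\wedge\PR_-).
\end{equation}
If $r=0$, we are done.

Otherwise, apply Lemma~\ref{lem:red} to $\hat\Phi$ and to $1-\hat\Phi$, with $\eta=r^{1/4}$, $a=a_w$, $\theta=w/a_w$ and $\mu=0$. Let $\hat\theta_\pm$ be the resulting vectors, and let $\hat w_\pm$ be the projection of $2R\hat\theta_\pm$ on $\cW$. These estimators do not depend on $w$. They satisfy $\|\hat w_\pm-w\|\le2R\|\hat\theta_\pm-\theta\|+O(r^{3/2})$, and the remainder in the lemma is $O(r^{3/4})$. Since $\|\hat w_\pm-w\|^2=O(r)$, we obtain, for every sample,
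\[
e_\pm\ge\frac{\gamma(R)}{8R}\,\|\hat w_\pm-w\|^2-o(r).
\]
The last term of \eqref{eq:pm} is therefore at least
\[
\frac{\gamma(R)}{8R}\cdot\frac12\sum_\pm\E_\pm\|\hat w_\pm-w\|^2-o(r).
\]
Replacing $a_w$ by $2R$ changes $\PR_\pm$ by $O(r\sqrt n)=o(1)$ in total variation, and so changes these risks by $o(r)$. After this replacement, $(\pm Z_j')_{j\ge2}$ is sufficient for $w$ and follows the model that defines $\cM_n$. The average of the two risks is then the risk of a randomized estimator in that model. Its supremum over $\cW$ is at least $\cM_n$. \qed

\subsection{Proof of Proposition~\ref{prop:noadapt}}

Take $m=0$, $h^0=2R\varphi_1$ and $h^1=(4R^2-4^s\delta^2)^{1/2}\varphi_1+\delta\varphi_2$. Here $\delta>0$ is fixed and so small that $\|h^1\|\ge\Delta_0$ and $\|h^1-h^0\|\le R$. These parameters belong to $\Theta_s(R,2R)$ and $\Theta_s(R,\Delta_0)$ respectively. Let $\PR_0,\PR_1$ be the two laws of the sample, and let $e_0,e_1$ be the two excess risks of $\hat\Phi$ given the sample.

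The two Bayes rules disagree on a set of positive measure. By \eqref{eq:sinh}, there is a constant $\kappa>0$, independent of $n$, such that $e_0+e_1\ge2\kappa$ for every sample. By Markov's inequality, $\PR_0(e_0\ge\kappa)=O(e^{-nR^2/2})$. The likelihood ratio $d\PR_1/d\PR_0$ has second moment $e^{n\|h^1-h^0\|^2/4}$ under $\PR_0$. By the Cauchy--Schwarz inequality,
\[
\PR_1(e_0\ge\kappa)^2\le e^{nR^2/4}\,\PR_0(e_0\ge\kappa)\to0.
\]
Hence $\liminf\E_1e_1\ge\kappa$. \qed

\end{document}
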